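\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Breakdown of cavities with vorticity]{On the breakdown of axisymmetric cavities in an ideal liquid with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an empty cavity in an incompressible, inviscid liquid which fills $\R^3$ or a half-space and has positive pressure at infinity. Rayleigh showed that a spherical cavity collapses in finite time. We prove that every classical axisymmetric solution without swirl or surface tension breaks down in finite time, provided the cavity meets the axis along one segment. The shape and the vorticity are arbitrary, and no norm of the vorticity enters the bound on the lifespan. With swirl or surface tension, a global solution can exist only if the centrifugal pressure drop and the capillary pressure at the poles make up, on time average, the whole ambient pressure. The virial identity for the radial inflow contains the pressure on the axis, which has no sign. We cancel it with an axial correction, and show that the corrected functionals blow up however the cavity moves along the axis.
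\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the free-boundary Euler equations for a liquid of unit density surrounding an empty cavity $B_t$:
\begin{equation}\label{E}\tag{E}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=0,\quad \dv u=0 &&\text{in }\Omega_t=\D\setminus\overline{B_t},\\
&p=-\sigma\kappa &&\text{on }\Sigma_t=\partial B_t,\\
&u\cdot e_z=0 &&\text{on }\partial\D,\\
&(u,p)\to(0,P) &&\text{as }|x|\to\infty,
\end{aligned}\right.
\end{equation}
where $\Sigma_t$ moves with normal velocity $u\cdot n$. The container $\D$ is either $\R^3$ or the half-space $\{z>0\}$ above a rigid wall. The ambient pressure $P>0$ and the surface tension $\sigma\geq0$ are constants. The unit normal $n$ points from the cavity into the liquid, and $\kappa=\dv_{\Sigma_t}n$, so that $\kappa=2/R$ for a ball of radius $R$.

Short-time existence for the free-boundary Euler equations is known for water waves and for bounded drops, under the Taylor sign condition when $\sigma=0$; see \cite{Wu,Lindblad,CS07}. Our results are a priori bounds, and we neither use nor prove a Cauchy theory for \eqref{E}. They apply to all solutions in the following class.

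\begin{defi}\label{def}
A \emph{classical solution} on $[0,T)$ is a triple $(B_t,u,p)$ solving \eqref{E} such that:
\begin{itemize}
\item $B_t$ is a nonempty bounded open set with smooth boundary, $\overline{B_t}\subset\D$, and $B_t$ is the image of $B_0$ under a smooth isotopy of $\D$;
\item $u$ and $p$ are smooth on $\{(t,x):0\le t<T,\ x\in\overline{\Omega_t}\}$;
\item $|u|+|\partial_tu|+|\nabla u|=O(|x|^{-2})$ and $p-P=O(|x|^{-1})$ at infinity, uniformly on compact time intervals.
\end{itemize}
\end{defi}

The decay is that of a potential flow with a source, as is natural for compactly supported vorticity. Testing the equation with $u$ shows that classical solutions conserve the energy
\[
E=\frac12\int_{\Omega_t}|u|^2dx+P|B_t|+\sigma|\Sigma_t| .
\]

The question of how long a cavity can survive goes back to Besant \cite{Besant}, and Rayleigh \cite{Rayleigh} answered it for the sphere. For other shapes, Miles \cite{Miles} derived variational approximations of the collapse time. Benjamin and Ellis \cite{BE} observed the jets which pierce a translating cavity, and Plesset and Chapman \cite{PC} computed such jets near a wall. On the rigorous side, splash singularities were constructed in \cite{CCFGG,CS14}. Luo and Yang recently constructed particular solutions with a collapsing cavity, irrotational in \cite{LY1} and with blow-up of the vorticity gradient in \cite{LY2}. Proofs of breakdown by contradiction were given by Zhou \cite{Zhou}, for irrotational data with a sign condition, and by Coutand \cite{Coutand}, for planar two-phase flows under smallness assumptions.

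These works leave open whether a cavity must break down in a rotational flow. The answer is not obvious, because vortices lower the pressure and can keep a cavity open: Meyer and Seis \cite{MS} constructed hollow vortex rings which travel forever. We answer the question for axisymmetric flows without swirl in which the cavity crosses the axis once.

It is useful to recall Rayleigh's argument. For $\sigma=0$, the radius of a spherical cavity solves $R\ddot R+\frac32\dot R^2=-P$, that is,
\[
\frac{d^2}{dt^2}R^{5/2}=-\frac52PR^{1/2}.
\]
Hence $R$ vanishes in finite time by concavity, as in the virial argument for the nonlinear Schr\"odinger equation \cite{Glassey}. A cavity released from rest collapses at time $0.9146\ldots R(0)P^{-1/2}$.

To extend this computation, use cylindrical coordinates $(r,\theta,z)$ and test \eqref{E} with a divergence-free field $X$ which behaves like $g(z)e_r/r$ near the axis, where $\int g=1$. For $\sigma=0$ one finds
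\begin{equation}\label{naive}
-\frac1{2\pi}\frac{d}{dt}\int_{\Omega_t}X\cdot u\,dx
=P-\frac1{2\pi}\int_{\Omega_t}u\cdot(u\cdot\nabla)X\,dx-\int_{\Omega_t\cap\{r=0\}}g\,p\,dz .
\end{equation}
Two difficulties appear. The last term has no sign and is not controlled by the energy. Moreover, the energy does not bound the speed of the cavity along the axis, so the cavity can leave the support of $g$.

We remove the last term by adding a weighted integral of the velocity along the axis. This produces the squares of the speeds of the two poles, with a good sign, and these resolve the second difficulty. If the cavity stays near the support of $g$, a Riccati inequality holds. If it escapes, then every translate of the functional increases by a fixed proportion.

Several ingredients have precedents. Integral identities relating pressure and velocity in axisymmetric flows without free boundary were obtained by Chae \cite{Chae}. Coutand \cite{Coutand} eliminates the pressure on a wall by integrating the equation along it. Landoulsi \cite{Landoulsi} cancels an unfavourable boundary term in a virial identity by adding a second weight, for the Schr\"odinger equation outside an obstacle.

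A solution is \emph{axisymmetric} if $B_t$, $p$ and the components $u_r,u_\theta,u_z$ do not depend on $\theta$. It is \emph{without swirl} if $u_\theta=0$. This property is propagated from $t=0$, since $ru_\theta$ is transported. Our geometric assumption is
\begin{equation}\label{A}\tag{A}
\overline{B_0}\text{ meets the axis }\{r=0\}\text{ along a single segment.}
\end{equation}
It holds for every solid of revolution diffeomorphic to a ball, and it allows any number of additional ring-shaped components. We measure the initial velocity by
\[
\Lambda=\int_{\Omega_0\cap\{r=0\}}|u_z(0)|\,dz+\sup_z\int_{\{r:\,(r,z)\in\Omega_0\}}|u_r(0)|\,dr<\infty .
\]
Throughout, $C$, $C_0$ and $C_1$ are absolute constants.

\begin{theo}\label{T1}
Let $\sigma=0$, and let $\D$ be $\R^3$ or a half-space. Every axisymmetric classical solution without swirl on $[0,T)$ which satisfies \eqref{A} obeys
\begin{equation}\label{life}
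T\le C\left(\frac{E^{1/3}}{P^{5/6}}+\frac{\Lambda}{P}\right).
\end{equation}
In particular, no such solution is global.
\end{theo}

\begin{rem}
The bound involves neither the vorticity, nor the regularity of $\Sigma_0$, nor the distance to the wall. For a liquid at rest it reads $T\le C|B_0|^{1/3}P^{-1/2}$, which is optimal up to the constant by Rayleigh's solution. We have not tried to optimize $C$.
\end{rem}

We now allow swirl and surface tension. Under \eqref{A}, the surface $\Sigma_t$ meets the axis at two poles, of heights $b(t)<a(t)$. Let $\kappa_a,\kappa_b$ be the values of $\kappa$ there, and set
\begin{equation}\label{H}
H(t)=S(t)+\sigma\max\{0,-\kappa_a(t),-\kappa_b(t)\},\qquad
S(t)=\sup_z\int_{\{r:\,(r,z)\in\Omega_t\}}\frac{u_\theta^2}{r}\,dr .
\end{equation}
Thus $S$ is the largest pressure drop which the centrifugal force can produce between infinity and the axis. The second term of $H$ is the capillary pressure at a dimpled pole.

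\begin{theo}\label{T2}
Let $\sigma\geq0$, and let $\D$ be $\R^3$ or a half-space. Consider an axisymmetric classical solution on $[0,T)$, possibly with swirl, which satisfies \eqref{A}.
\begin{enumerate}[\rm(i)]
\item If $H(t)\le P-\delta$ on $[0,T)$ for some $\delta>0$, then $T\le C\big(E^{1/3}\delta^{-5/6}+\Lambda\delta^{-1}\big)$.
\item If $T=\infty$, then
\[
\liminf_{R\to\infty}\frac1R\int_0^RH(t)\,dt\geq P .
\]
\end{enumerate}
\end{theo}

\begin{rem}
With surface tension and without swirl, \eqref{life} therefore holds as long as the mean curvature at both poles is nonnegative. In particular, a convex cavity breaks down or loses convexity within that time.
\end{rem}

Neither the symmetry of the flow nor the requirement that the cavity meet the axis can be dropped. This is a direct consequence of Gavrilov's compactly supported steady flows \cite{Gavrilov}.

\begin{prop}\label{T3}
Let $\sigma=0$, $P>0$ and $\D=\R^3$. Every nonempty bounded open set with smooth boundary is the cavity of a steady classical solution with compactly supported velocity. There is also a steady axisymmetric solution whose cavity is a solid torus.
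\end{prop}

\begin{rem}
Let us state what is not proved. The theorems do not say how the solution leaves the class of Definition~\ref{def}: the cavity may shrink away, touch itself or the wall, or regularity may be lost. We also do not know whether, under \eqref{A} and with $\sigma=0$, a strong swirl can really produce a global solution.
\end{rem}

Section~\ref{S2} introduces the multiplier $X$, and Section~\ref{S3} gives the identities for the pressure and the curvature. In Section~\ref{S4} we derive the modified virial identity and prove Theorem~\ref{T1}. Theorem~\ref{T2} is proved in Section~\ref{S5}, and Proposition~\ref{T3} in Section~\ref{S6}.

\section{Properties of the multiplier}\label{S2}

Let $A=(z_*,\infty)$ be the set of heights in $\D$, so that $z_*=-\infty$ for $\R^3$ and $z_*=0$ for the half-space. Put
\[
\gamma(s)=\cos^2(\pi s/2)\ \text{ for }|s|\le1,\qquad \gamma(s)=0\ \text{ for }|s|>1 .
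\]
Then $\gamma$ is even and $C^1$, with $\int\gamma=1$ and $|\gamma'|\le\pi\sqrt\gamma$. For $\xi\in\R$, define
\[
\lambda=\sqrt{1+r^2},\qquad \zeta=\frac{z-\xi}{\lambda},\qquad
w^\xi=\frac{\gamma(\zeta)}{\lambda},\qquad
X^\xi=\frac{w^\xi}{r}\,e_r+\frac{\zeta\gamma(\zeta)}{\lambda^2}\,e_z .
\]
Given a centre $\xi\in A$, we set
\[
(w,X)=(w^\xi,X^\xi)\ \text{ if }\D=\R^3,\qquad
(w,X)=(w^\xi+w^{-\xi},\,X^\xi+X^{-\xi})\ \text{ if }\D=\{z>0\},
\]
and
\[
g(z)=w(0,z),\qquad G_+(z)=\int_z^\infty g,\qquad G_-(z)=\int_{z_*}^zg,\qquad Q(V)=V\cdot(V\cdot\nabla)X\quad(V\in\R^3).
\]
All of these depend on $\xi$, but the constants below do not.

\begin{lem}\label{L1}
For every $\xi\in A$ the following hold.
\begin{enumerate}[\rm(a)]
\item Off the axis, $X$ is $C^1$, divergence-free and tangent to $\partial\D$, and $X_r=w/r$.
\item $\int_Aw(r,z)\,dz=1$ for every $r\geq0$, and $|w(r,z)-g(z)|\le Cr^2$.
\item $\|X_z\|_{L^2(\D)}+\|X_r\|_{L^2(\D\cap\{r>1\})}\le C$.
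\item For every vector $V$ and every point off the axis,
\[
-Q(V)\geq\frac{w}{r^2}\Big(\frac12V_r^2-V_\theta^2\Big)-C|V|^2 .
\]
\item For $z\in A$, we have $G_+(z)\le2g(z)$ if $z\geq\xi-\frac12$, and $G_-(z)\le2g(z)$ if $z\le\xi+\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with $\D=\R^3$. If $\Psi=\int_0^\zeta\gamma$, then $X_r=r^{-1}\partial_z\Psi$ and $X_z=-r^{-1}\partial_r\Psi$, which gives (a). Next,
\begin{equation}\label{dw}
\partial_rw=-\frac r{\lambda^3}\big(\gamma(\zeta)+\zeta\gamma'(\zeta)\big),\qquad
|\partial_zw|=\frac{|\gamma'(\zeta)|}{\lambda^2}\le\pi\sqrt w .
\end{equation}
Thus $|\partial_rw|\le Cr$, and (b) follows. For fixed $r$, the field $X$ vanishes outside an interval of heights of length $2\lambda$. On that interval $|X_z|\le\lambda^{-2}$ and $|X_r|\le(r\lambda)^{-1}$. This proves (c).

For (d), write
\[
Q(V)=\partial_rX_r\,V_r^2+\frac{X_r}{r}V_\theta^2+(\partial_zX_r+\partial_rX_z)V_rV_z+\partial_zX_z\,V_z^2 .
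\]
Since $r^{-1}\partial_rw$ and $\nabla X_z$ are bounded,
\begin{equation}\label{Qexp}
-Q(V)=\frac w{r^2}(V_r^2-V_\theta^2)-\frac{\partial_zw}{r}V_rV_z+O(|V|^2).
\end{equation}
By \eqref{dw}, the middle term is at most $\frac12wr^{-2}V_r^2+\frac{\pi^2}2V_z^2$ in absolute value.

For (e), it suffices by evenness to check that
\begin{equation}\label{tail}
\int_s^\infty\gamma\le2\gamma(s)\qquad\text{for }s\geq-\tfrac12 .
\end{equation}
On $[-\frac12,0]$ this holds because $\gamma\geq\frac12$. For $s\geq0$ it holds because $\gamma$ is nonincreasing there and vanishes beyond $1$.

Now let $\D$ be the half-space. The vertical components of $X^\xi$ and $X^{-\xi}$ cancel on $\{z=0\}$, and $\int_0^\infty w\,dz=\int_\R w^\xi dz=1$. The remaining assertions in (a)--(d) follow by addition. The bound for $G_+$ follows from \eqref{tail} at $s=z-\xi$ and at $s=z+\xi>0$. Finally, for $0<z\le\xi+\frac12$,
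\[
G_-(z)=\int_{-z}^z\gamma(s-\xi)\,ds\le2\gamma(z-\xi)\le2g(z).\qedhere
\]
\end{proof}

\section{Pressure identities outside the cavity}\label{S3}

In Sections \ref{S3}--\ref{S5}, $(B_t,u,p)$ is an axisymmetric classical solution satisfying \eqref{A}. We first record what happens on the axis.

At a point of $\Sigma_t$ on the axis, the tangent plane is invariant under rotations, hence horizontal. So $\Sigma_t$ crosses the axis transversally, and the number of crossings does not change with time. Consequently $\overline{B_t}$ meets the axis along a segment
\[
I_t=[b(t),a(t)]\subset A,
\]
where $b<a$ are smooth functions. We write $A_t=A\setminus I_t$. Near the poles, $n_r=O(r)$.

The quotients $u_r/r$ and $u_\theta/r$ are smooth up to the axis and the boundary. Indeed, this is standard for smooth axisymmetric fields, and $u$ can be extended smoothly across $\Sigma_t$ and then averaged over rotations. Let $v(t,z)$ and $q(t,z)$ be the values of $u_z$ and $p$ on the axis. Since $u_r=0$ there, \eqref{E} gives
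\begin{equation}\label{axis}
\partial_tv+\partial_z\big(\tfrac12v^2+q\big)=0\qquad\text{in }A_t,
\end{equation}
with
\begin{equation}\label{poles}
v(t,a)=\dot a,\qquad v(t,b)=\dot b,\qquad q(t,a)=-\sigma\kappa_a,\qquad q(t,b)=-\sigma\kappa_b .
\end{equation}

\begin{prop}\label{P1}
For every $\xi\in A$ and $t\in[0,T)$,
\begin{gather}
\frac1{2\pi}\int_{\Omega_t}X\cdot\nabla p\,dx=P-\int_{A_t}gq\,dz+\frac\sigma{2\pi}\int_{\Sigma_t}\kappa\,X\cdot n\,dS,\label{press}\\
\int_{\Sigma_t}\kappa\,X\cdot n\,dS\geq-C|\Sigma_t| .\label{curv}
\end{gather}
\end{prop}

\begin{proof}
On the support of $X$ we have $X=O(|x|^{-2})$ at infinity, and $\nabla p=O(|x|^{-2})$ by the equation. Also $1/r$ is locally integrable, and $X\cdot n$ is bounded because $n_r=O(r)$. So all integrals converge.

Apply the divergence theorem to $pX$ in $\Omega_t\cap\{\varepsilon<r<R\}$, where $X$ has bounded support. The wall, if there is one, contributes nothing. By Lemma~\ref{L1}(b), the outer cylinder contributes
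\[
2\pi\int_Ap(R,z)w(R,z)\,dz\longrightarrow2\pi P\qquad(R\to\infty).
\]
The inner cylinder contributes
\[
-2\pi\int_{\{z:\,(\varepsilon,z)\in\Omega_t\}}p(\varepsilon,z)w(\varepsilon,z)\,dz\longrightarrow-2\pi\int_{A_t}gq\,dz\qquad(\varepsilon\to0).
\]
On $\Sigma_t$ the outer normal of $\Omega_t$ is $-n$, and $p=-\sigma\kappa$. This proves \eqref{press}.

For \eqref{curv}, the divergence theorem on the surface $\Sigma_t\cap\{r>\varepsilon\}$ reads
\[
\int_{\Sigma_t\cap\{r>\varepsilon\}}\dv_{\Sigma_t}X\,dS=\int_{\Sigma_t\cap\{r>\varepsilon\}}\kappa\,X\cdot n\,dS+\int_{\Sigma_t\cap\{r=\varepsilon\}}X\cdot\nu\,ds,
\]
where $\nu$ is the outer conormal. For small $\varepsilon$ the boundary consists of two circles around the poles, on which $\nu=-e_r+O(\varepsilon)$. The last integral therefore tends to $-2\pi(g(a)+g(b))\le0$. Since $\dv X=0$ and $n_\theta=0$, Lemma~\ref{L1}(d) gives $\dv_{\Sigma_t}X=-Q(n)\geq-C$. Letting $\varepsilon\to0$ yields \eqref{curv}.
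\end{proof}

\section{Breakdown of solutions without swirl}\label{S4}

The first two subsections allow swirl and surface tension, since they will be used again in Section~\ref{S5}. For $\xi\in A$, define
\[
J_\xi(t)=-\frac1{2\pi}\int_{\Omega_t}X\cdot u\,dx,\qquad
Z_\xi(t)=-\int_{a(t)}^\infty G_+v\,dz+\int_{z_*}^{b(t)}G_-v\,dz .
\]
Our modified virial functional is
\[
Y_\xi=J_\xi+Z_\xi .
\]
We shall also use the nonnegative quantities
\[
F_\xi(t)=\int_{A_t}gv^2dz+\frac1{2\pi}\int_{\Omega_t}w\,\frac{u_r^2}{r^2}\,dx,\qquad
M_\xi(t)=G_+(a)\,\dot a^2+G_-(b)\,\dot b^2 .
\]

\subsection{Virial identities}

\begin{prop}\label{P2}
The functions $J_\xi$ and $Z_\xi$ are $C^1$ on $[0,T)$, and
\begin{align}
J_\xi'&=P-\int_{A_t}gq\,dz-\frac1{2\pi}\int_{\Omega_t}Q(u)\,dx+\frac\sigma{2\pi}\int_{\Sigma_t}\kappa\,X\cdot n\,dS,\label{dJ}\\
Z_\xi'&=\int_{A_t}gq\,dz+\frac12\int_{A_t}gv^2dz+\frac12M_\xi+\sigma\big(G_+(a)\kappa_a+G_-(b)\kappa_b\big).\label{dZ}
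\end{align}
Consequently, with $H$ as in \eqref{H},
\begin{equation}\label{dY}
Y_\xi'\geq P-H-C_0E+\tfrac12F_\xi+\tfrac12M_\xi .
\end{equation}
\end{prop}

\begin{proof}
The function $f=X\cdot u=w\,u_r/r+X_zu_z$ is $C^1$ up to the axis and the boundary. Moreover $f$, $\partial_tf$ and $u\cdot\nabla f$ are $O(|x|^{-4})$, uniformly on compact time intervals. The boundary of $\Omega_t$ moves with the liquid, so the transport theorem gives
\[
\frac d{dt}\int_{\Omega_t}f\,dx=\int_{\Omega_t}(\partial_tf+u\cdot\nabla f)\,dx=\int_{\Omega_t}\big(Q(u)-X\cdot\nabla p\big)dx .
\]
Together with \eqref{press}, this is \eqref{dJ}.

The weight $G_+$ vanishes for large $z$, and $G_+'=-g$. By \eqref{axis} and \eqref{poles},
\begin{align*}
-\frac d{dt}\int_a^\infty G_+v\,dz
&=G_+(a)\,\dot a^2+\int_a^\infty G_+\,\partial_z\big(\tfrac12v^2+q\big)dz\\
&=G_+(a)\big(\tfrac12\dot a^2+\sigma\kappa_a\big)+\int_a^\infty g\big(\tfrac12v^2+q\big)dz .
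\end{align*}
The weight $G_-$ vanishes near $-\infty$, or at the wall, and $G_-'=g$. In the same way,
\[
\frac d{dt}\int_{z_*}^bG_-v\,dz=G_-(b)\big(\tfrac12\dot b^2+\sigma\kappa_b\big)+\int_{z_*}^bg\big(\tfrac12v^2+q\big)dz .
\]
The sum of these two identities is \eqref{dZ}.

When we add \eqref{dJ} and \eqref{dZ}, the pressure on the axis cancels. Recall that $\|u\|_{L^2}^2\le2E$ and $\sigma|\Sigma_t|\le E$. By Lemma~\ref{L1}(b) and $dx=r\,dr\,d\theta\,dz$,
\[
\frac1{2\pi}\int_{\Omega_t}w\,\frac{u_\theta^2}{r^2}\,dx\le\frac1{2\pi}\int_{\Omega_t}g\,\frac{u_\theta^2}{r^2}\,dx+CE\le S+CE .
\]
Hence Lemma~\ref{L1}(d) gives
\[
-\frac1{2\pi}\int_{\Omega_t}Q(u)\,dx\geq\frac1{4\pi}\int_{\Omega_t}w\,\frac{u_r^2}{r^2}\,dx-S-CE .
\]
The surface integral in \eqref{dJ} contributes at least $-CE$, by \eqref{curv}. Finally $G_+(a)+G_-(b)\le1$, so the last term of \eqref{dZ} is at least $-\sigma\max\{0,-\kappa_a,-\kappa_b\}$. This proves \eqref{dY}.
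\end{proof}

The function $H$ is locally bounded and, by Fatou's lemma, lower semicontinuous, so \eqref{dY} may be integrated in time. The next lemma bounds $Y_\xi$ itself.

\begin{lem}\label{L2}
For every $\xi\in A$,
\begin{equation}\label{init}
|Y_\xi(0)|\le C(\Lambda+\sqrt E).
\end{equation}
Moreover,
\begin{equation}\label{near}
|Y_\xi(t)|\le3\sqrt{F_\xi(t)}+C_1\sqrt E\qquad\text{whenever }\dist(\xi,I_t)\le\tfrac12 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{L1}(c) and the Cauchy--Schwarz inequality,
\begin{equation}\label{split}
|J_\xi|\le\frac1{2\pi}\int_{\Omega_t\cap\{r<1\}}w\,\frac{|u_r|}{r}\,dx+C\sqrt E .
\end{equation}
In $\D\cap\{r<1\}$ we have $w\le2$, and $w=0$ unless $|z-\xi|\le\sqrt2$. So at $t=0$ the integral in \eqref{split} is at most $C\Lambda$. Since $0\le G_\pm\le1$, we also have $|Z_\xi(0)|\le\Lambda$. This gives \eqref{init}.

For \eqref{near}, Lemma~\ref{L1}(b) gives $\frac1{2\pi}\int_{\D\cap\{r<1\}}w\,dx=\frac12$. Thus \eqref{split} yields $|J_\xi|\le\sqrt{F_\xi}+C\sqrt E$. If $\dist(\xi,I_t)\le\frac12$, then $a\geq\xi-\frac12$ and $b\le\xi+\frac12$. Lemma~\ref{L1}(e) then gives
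\[
|Z_\xi|\le2\int_{A_t}g|v|\,dz\le2\sqrt{F_\xi}.\qedhere
\]
\end{proof}

\subsection{An upper bound for the modified virial}

Set
\[
y(t)=\inf_{\xi\in A}Y_\xi(t).
\]
By \eqref{dY} and \eqref{init},
\begin{equation}\label{lower}
y(s)\geq-C(\Lambda+\sqrt E)+\int_0^s(P-H-C_0E)\,dt .
\end{equation}
We now show that $y$ cannot be large if the solution exists a while longer. Fix an absolute constant $\varepsilon_0>0$ such that $C_0\varepsilon_0\le\frac12$ and $C_1\sqrt{\varepsilon_0}\le1$, and let
\[
\tau_*=36\cdot577,\qquad h(t)=\max\{0,\,H(t)+C_0E-P\}.
\]

\begin{prop}\label{P3}
If $E\le\varepsilon_0$ and $0\le s<T-\tau_*$, then
\[
y(s)\le2+2\int_s^{s+\tau_*}h\,dt .
\]
\end{prop}

\begin{proof}
Let $m_0\geq2$ be the right-hand side, and suppose that $y(s)>m_0$. On $[s,s+\tau_*]$, put $W_\xi(t)=Y_\xi(t)+\int_s^th$. These functions are Lipschitz. By \eqref{dY} and \eqref{near},
\begin{gather}
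W_\xi'\geq\tfrac12F_\xi+\tfrac12M_\xi\quad\text{a.e.},\label{dW}\\
W_\xi(t)\le\tfrac12m_0+3\sqrt{F_\xi(t)}\quad\text{whenever }\dist(\xi,I_t)\le\tfrac12 .\label{Wnear}
\end{gather}
In particular, each $W_\xi$ is nondecreasing.

\smallskip
\emph{Step 1. The term $M_\xi$ measures the motion of the cavity.} For $z\in A$, let $c(t,z)$ be the point of $I_t$ nearest to $z$. It equals $a(t)$ if $z>a(t)$, $b(t)$ if $z<b(t)$, and $z$ otherwise. For fixed $z$ it is locally Lipschitz in $t$, and for almost every $t$,
\[
|\partial_tc(t,z)|^2=\dot a^2\,\mathbf 1_{\{z>a(t)\}}+\dot b^2\,\mathbf 1_{\{z<b(t)\}} .
\]
By Fubini's theorem, for every $\xi\in A$ and all $t'<t''$,
\begin{equation}\label{action}
\int_{t'}^{t''}M_\xi\,dt=\int_Ag(z)\int_{t'}^{t''}|\partial_tc(t,z)|^2dt\,dz .
\end{equation}
The inner integral does not depend on $\xi$.

\smallskip
\emph{Step 2. Growth over a short interval.} Let $m\geq m_0$, let $t''=t'+72/m$, and assume $[t',t'']\subset[s,s+\tau_*]$. We claim that
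\begin{equation}\label{growth}
\inf_{\xi\in A}W_\xi(t')\geq m\quad\Longrightarrow\quad\inf_{\xi\in A}W_\xi(t'')\geq\frac{577}{576}\,m .
\end{equation}

Fix $z\in A$ and put $\eta=c(t',z)\in A$. Suppose that $\dist(\eta,I_t)\le\frac12$ for all $t\in[t',t'']$. Since $W_\eta\geq m\geq m_0$ on this interval, \eqref{Wnear} gives $\sqrt{F_\eta}\geq W_\eta/6$. Then \eqref{dW} gives $W_\eta'\geq W_\eta^2/72$, and so
\[
0<\frac1{W_\eta(t'')}\le\frac1m-\frac{t''-t'}{72}=0,
\]
which is absurd.

Hence $\dist(\eta,I_t)>\frac12$ at some $t\in[t',t'']$. As $c(t,z)\in I_t$, this forces $|c(t,z)-c(t',z)|>\frac12$. By the Cauchy--Schwarz inequality,
\[
\int_{t'}^{t''}|\partial_tc(t,z)|^2dt\geq\frac1{4(t''-t')}=\frac m{288}.
\]
This holds for every $z\in A$, and $\int_Ag=1$. So \eqref{action} and \eqref{dW} give $W_\xi(t'')\geq m+m/576$ for every $\xi\in A$, which is \eqref{growth}.

\smallskip
\emph{Step 3. Iteration.} Let $m_k=(577/576)^km_0$, $t_0=s$ and $t_{k+1}=t_k+72/m_k$. Since
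\[
\sum_{k\geq0}\frac{72}{m_k}=\frac{72\cdot577}{m_0}\le\tau_*,
\]
all the $t_k$ lie in $[s,s+\tau_*]$. By \eqref{growth} and induction, $W_\xi(t_k)\geq m_k\to\infty$ for any fixed $\xi$. But $W_\xi$ is continuous on the compact interval $[s,s+\tau_*]\subset[0,T)$. This contradiction proves the proposition.
\end{proof}

\subsection{The lifespan estimate}

The smallness of the energy is only a choice of units. For $\ell,\delta>0$, set
\begin{equation}\label{scale}
\tilde u(t,x)=\delta^{-1/2}u(\ell\delta^{-1/2}t,\ell x),\qquad
\tilde p(t,x)=\delta^{-1}p(\ell\delta^{-1/2}t,\ell x),\qquad
\tilde B_t=\ell^{-1}B_{\ell\delta^{-1/2}t}.
\end{equation}
This is again an axisymmetric classical solution in $\D$ satisfying \eqref{A}, with $\tilde P=P/\delta$ and $\tilde\sigma=\sigma/(\delta\ell)$. Moreover,
\begin{equation}\label{scale2}
\tilde E=\frac E{\delta\ell^3},\qquad
\tilde\Lambda=\frac\Lambda{\ell\sqrt\delta},\qquad
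\tilde T=\frac{T\sqrt\delta}{\ell},\qquad
\tilde H(t)=\frac{H(\ell\delta^{-1/2}t)}{\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $H=0$. Assume first that $P=1$ and $E\le\varepsilon_0$. Then $h=0$, and \eqref{lower} and Proposition~\ref{P3} give
\[
-C(1+\Lambda)+\frac s2\le y(s)\le2\qquad\text{for }0\le s<T-\tau_* .
\]
Therefore $T\le C(1+\Lambda)$.

In general $E\geq P|B_0|>0$, and we apply \eqref{scale} with $\delta=P$ and $\ell=(E/(\varepsilon_0P))^{1/3}$. Then $\tilde P=1$ and $\tilde E=\varepsilon_0$, so $\tilde T\le C(1+\tilde\Lambda)$. By \eqref{scale2}, this says $T\le C(\ell P^{-1/2}+\Lambda P^{-1})$, which is \eqref{life}.
\end{proof}

\section{Solutions with swirl or surface tension}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Apply \eqref{scale} with the given $\delta$ and with $\ell=(E/(\varepsilon_0\delta))^{1/3}$. The new solution satisfies $\tilde E=\varepsilon_0$ and $\tilde P-\tilde H-C_0\tilde E\geq\frac12$, so its function $h$ vanishes. As in the previous proof, \eqref{lower} and Proposition~\ref{P3} give $\tilde T\le C(1+\tilde\Lambda)$. The claim follows from \eqref{scale2}.

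\smallskip
(ii) The scaling \eqref{scale} with $\delta=1$ changes neither $P$ nor the lower limit of the time averages of $H$. It makes the energy arbitrarily small as $\ell\to\infty$. It is therefore enough to prove that
\begin{equation}\label{goal}
\liminf_{R\to\infty}\frac{\mathcal H(R)}R\geq P-C_0E,\qquad\text{where }\mathcal H(R)=\int_0^RH\,dt,
\end{equation}
when $E\le\varepsilon_0$ and $C_0E\le P$.

In that case $h\le H$. Combining \eqref{lower} with Proposition~\ref{P3}, we obtain for all $s\geq0$
\[
(P-C_0E)\,s\le C(1+\Lambda)+\mathcal H(s)+2\int_s^{s+\tau_*}H\,dt .
\]
For large $R$, average this inequality over $s\in[R-\tau_*-\sqrt R,\,R-\tau_*]$. We have $\mathcal H(s)\le\mathcal H(R)$, since $H\geq0$. Each time $t\le R$ belongs to $[s,s+\tau_*]$ for a set of $s$ of measure at most $\tau_*$. Hence
\[
(P-C_0E)\big(R-\tau_*-\sqrt R\big)\le C(1+\Lambda)+\Big(1+\frac{2\tau_*}{\sqrt R}\Big)\mathcal H(R).
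\]
Dividing by $R$ and letting $R\to\infty$ gives \eqref{goal}.
\end{proof}

\section{Cavities that do not collapse}\label{S6}

We use the following result of Gavrilov \cite[Lemma 4 and Section 3]{Gavrilov}. Near a circle $\mathcal C$ centred on the axis, there is an axisymmetric steady Euler flow $(U_0,\Pi_0)$, smooth off $\mathcal C$, with $U_0\cdot\nabla\Pi_0=0$. Its pressure is smooth and has a strict local minimum, equal to $0$, on $\mathcal C$. If $\varepsilon>0$ is small and $\omega$ is a smooth function supported in $[\varepsilon,2\varepsilon]$, then
\[
U=\omega(\Pi_0)\,U_0,\qquad \Pi=\int_0^{\Pi_0}\omega(s)^2ds
\]
extend to a smooth axisymmetric steady Euler flow on $\R^3$, with $U$ compactly supported.

\begin{proof}[Proof of Proposition \ref{T3}]
Take $\omega\neq0$. Then $U=0$ and $\Pi=0$ in an open neighbourhood $N$ of $\mathcal C$, while $\Pi=\Pi_\infty:=\int\omega^2>0$ outside a compact set. For $x_0\in\R^3$ and $L>0$, the pair
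\[
u(x)=\Big(\frac P{\Pi_\infty}\Big)^{1/2}U\Big(x_0+\frac xL\Big),\qquad
p(x)=\frac P{\Pi_\infty}\,\Pi\Big(x_0+\frac xL\Big)
\]
is a steady Euler flow. It equals $(0,P)$ near infinity and $(0,0)$ on $L(N-x_0)$. If $\overline B\subset L(N-x_0)$, its restriction to $\R^3\setminus\overline B$ is a steady classical solution of \eqref{E} with $\sigma=0$.

For a given bounded set $B$, this inclusion holds with $x_0\in\mathcal C$ and $L$ large. For the axisymmetric example, take $x_0=0$, $L=1$, and for $B$ a thin solid torus around $\mathcal C$.
\end{proof}

\end{document}
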